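\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,text={6.2in,9.5in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{1,1}}
\newcommand{\Mcal}{\mathcal{M}_{1,1}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\B}{\mathscr{B}}
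\newcommand{\X}{\mathscr{X}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\longrightarrow}
\newcommand{\kc}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm-no-num}{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\title[Gysin sequences and Chow-Witt rings of moduli of elliptic curves]
{Gysin sequences and Chow-Witt rings \\ of moduli stacks of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the presentations, due to Di Lorenzo and Mantovani, of the Chow-Witt rings of the moduli stacks of stable and of smooth elliptic curves. The same argument covers the classifying stack of $\mu_{2n}$. The one delicate relation in these rings is obtained without computing a product of cycles: if it failed, a certain cyclic module would need two generators.
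\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The stacks $\Mbar$ and $\Mcal$ of stable and of smooth elliptic curves are the basic examples of intersection theory with integral coefficients on moduli of curves. Both are quotients by $\Gm$ of open subsets of the plane, and Edidin and Graham \cite{EG} read off their Chow rings from the localization sequence.

Chow-Witt groups \cite{BM,FasGCW} refine Chow groups by allowing quadratic forms as coefficients of cycles. The Chow-Witt rings of $\Mbar$ and $\Mcal$ were determined by Di Lorenzo and Mantovani \cite{DLM}. The purpose of this paper is to give a simpler proof of their result.

\begin{thm-no-num}[Di Lorenzo--Mantovani]
Over a perfect field $k$ of characteristic $\neq 2,3$ there are isomorphisms of graded $\GW(k)$-algebras
\begin{align*}
\CHW^*(\Mbar,\bullet)&\simeq\GW(k)[\T,\V,\HH]/(I\T,\ I\HH,\ \HH^2-2h,\ h\V,\ \HH\V,\ \V^2,\ 24\T^2,\ 12\HH\T^2-\V\T),\\
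\CHW^*(\Mcal,\bullet)&\simeq\GW(k)[\T,\D,\HH]/(I\T,\ I\HH,\ \HH^2-2h,\ h\D,\ \HH\D,\ \D^2+2\D,\ 6\T\HH,\ 12\T-\D\T).
\end{align*}
\end{thm-no-num}

The rings are graded by codimension and by the twist $\bullet\in\mathrm{Pic}/2=\{\Ocal,\Ecal\}$, where $\Ecal$ is the Hodge bundle. Two of the generators come from $\B\Gm$: the Euler class $\T=e(\Ecal^\vee)$, of degree $(1,\Ecal)$, and the twisted hyperbolic plane $\HH$, of degree $(0,\Ecal)$. The class $\D$ has degree $(0,\Ocal)$ and is defined by the discriminant. The class $\V$ has degree $(1,\Ocal)$ and is supported on the divisor of nodal curves (Definition \ref{def:theta}).

In \cite{DLM} the theorem is deduced from the following one. For us it is a third instance of the same argument.

\begin{thm-no-num}[Di Lorenzo--Mantovani]
Over a perfect field $k$ in which $2n$ is invertible there is an isomorphism of graded $\GW(k)$-algebras
\[\CHW^*(\B\mu_{2n},\bullet)\simeq\GW(k)[\T,\U,\HH]/(I\T,\ I\HH,\ \HH^2-2h,\ h\U,\ \HH\U,\ \U^2+2\U,\ n\T\HH,\ 2n\T-\U\T).\]
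\end{thm-no-num}

Let $\theta$ stand for $\V$, $\D$ or $\U$. The difficult point is the product $\theta\T$, which vanishes both in the Chow ring and in $\mathrm I^j$-cohomology. It is a $2$-torsion element of a cyclic group, so all we need to know is that it is not zero. We write the stack as $[X/\Gm]$ and use the Gysin sequence of the torsor $X\to[X/\Gm]$. This shows that the kernel of multiplication by $\T$, modulo the classes already killed by $\T$ on $\B\Gm$, is a cyclic $\GW(k)$-module. If $\theta\T$ were zero, this module would be $\ZZ\oplus\W(k)$, which is not cyclic.

This argument is the new ingredient. It replaces the cocycle computation of \cite{DLM} on two charts of a surface approximating $\B\mu_{2n}$, together with the transfer of the result to the moduli stacks. We also dispense with the $\mathrm I^j$-cohomology of $\Mbar$, with the comparison of Chow-Witt groups with a fibre product, and with Chow-Witt theory of singular stacks. The only Chow-Witt computation that we quote is that of projective space \cite{FasProj,Wendt}, which is also the starting point of \cite{DLM}.

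No statement of \cite{DLM} is used in the proof, but several ideas are taken from there: localizing over $\B\Gm$, normalizing the cuspidal curve, the choice of generators, and checking $\V^2=0$ in the Chow ring. The strategy of \cite{DLM} has been extended by Lachmann \cite{Lach} to $\B\mu_n$ with $n$ odd and to products of classifying stacks. In characteristic zero, Yang \cite{Yang} has recovered the Chow-Witt \emph{groups} of $\Mbar$ by decomposing its Milnor-Witt motive with Gysin triangles; for the ring structure he relies on \cite{DLM}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:geom} puts the three stacks in a common form. Section \ref{sec:rings} contains the proof: first the additive structure (Proposition \ref{prop:additive}), then the nonvanishing of $\theta\T$ (Proposition \ref{prop:key}), and finally the presentations (Theorem \ref{thm:main}).

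\subsection*{Conventions and notation}
The field $k$ is perfect of characteristic $\neq2$. We assume $3$ invertible when dealing with elliptic curves, and $n$ invertible when dealing with $\B\mu_{2n}$.
\begin{center}
\begin{tabular}{ll}
\toprule
$\KM_*$, $\KMW_*$ & Milnor and Milnor-Witt K-theory\\
$\GW=\KMW_0$ & the Grothendieck-Witt ring, in which $\kc u=1+\eta[u]$\\
$h=1+\kc{-1}$ & the hyperbolic plane, which satisfies $h\eta=0$\\
$\W=\GW/(h)$ & the Witt ring, identified with $\KMW_{-1}$ by means of $\eta$\\
$I$ & the kernel of the rank $\GW(k)\to\ZZ$\\
\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries on Chow-Witt groups}\label{sec:prelim}

\subsection{Classical theory}
The following general facts can be found in \cite[Sections 2 and 3]{FasLect}; see also \cite{FasGCW} and \cite[Chapter 5]{Morel}. All varieties in this subsection are smooth.

\subsubsection{}\label{sub:RS}
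For a line bundle $\Lcal$ on $Y$, the groups $H^i(Y,\KMW_j,\Lcal)$ are the cohomology groups of the Rost-Schmid complex, whose terms are
\[C^i(Y,\KMW_j,\Lcal)=\bigoplus_{y\in Y^{(i)}}\KMW_{j-i}\big(k(y),\det(\mathfrak m_y/\mathfrak m_y^2)^\vee\otimes\Lcal\big).\]
They are $\GW(k)$-modules, and squares of line bundles can be cancelled from the twist. The group $H^i$ is unchanged by passing to a vector bundle over $Y$, or by removing a closed subset of codimension $>i+1$.

The Chow-Witt groups are $\CHW^i(Y,\Lcal)=H^i(Y,\KMW_i,\Lcal)$. They carry an associative product, for which homogeneous classes commute up to a power of $\kc{-1}$. Taking ranks gives a multiplicative map $\rho\colon\CHW^i(Y,\Lcal)\to\CH^i(Y)$. It commutes with pull-backs and push-forwards, and it sends Euler classes to top Chern classes.

\subsubsection{}\label{sub:push}
Let $f\colon Y'\to Y$ be finite, and set $r=\dim Y-\dim Y'$ and $\omega_f=\omega_{Y'}\otimes f^*\omega_Y^\vee$. The transfers along the extensions $k(y')/k(f(y'))$ define a morphism of complexes
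\[f_*\colon C^{*-r}(Y',\KMW_{j-r},\omega_f\otimes f^*\Lcal)\ra C^*(Y,\KMW_j,\Lcal).\]
It is functorial in $f$ and satisfies the projection formula on cohomology. The transfer along a trivial extension is the identity.

\subsubsection{}\label{sub:gysin}
Let $\Ncal^\times$ be the complement of the zero section in a line bundle $\Ncal$ on $Y$. Localization along the zero section gives the Gysin sequence
\[H^{i-1}(\Ncal^\times,\KMW_i,\Lcal)\ra\CHW^{i-1}(Y,\Lcal\otimes\Ncal)\xrightarrow{\ e(\Ncal)\ }\CHW^i(Y,\Lcal).\]
It is an exact sequence of $\GW(k)$-modules, compatible with smooth pull-backs.

\subsection{Equivariant theory}

\subsubsection{}
Let $Y$ be an invariant open subset of a representation of $\Gm$. Set
\[Y_N=\big(Y\times(\Aff^{N+1}\smallsetminus0)\big)/\Gm.\]
This is a Zariski locally trivial bundle over $\PP^N$ with fibre $Y$; in particular $Y_0=Y$. We write $\Ucal$ for $\Ocal_{\PP^N}(-1)$ and for its pull-backs. As usual \cite{Tot,EG}, the cohomology of the stack $[Y/\Gm]$ in any given degree is defined to be that of $Y_N$ for $N$ large. We put
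\[\CHW^*([Y/\Gm],\bullet)=\bigoplus_{i\geq0}\ \bigoplus_{\eps=0,1}\CHW^i([Y/\Gm],\Ucal^{\eps}),\qquad \T=e(\Ucal^\vee),\qquad\tau=\rho(\T).\]

\subsubsection{}
The complement of the zero section of $\Ucal^\vee$ over $Y_N$ is $Y\times(\Aff^{N+1}\smallsetminus0)$. On this variety $\Ucal$ is trivial, and for $N$ large its cohomology in a given degree is that of $Y$. Hence \ref{sub:gysin} gives an exact sequence of $\GW(k)$-modules
\begin{equation}\label{eq:gysin}
H^{i-1}(Y,\KMW_i)\ra\CHW^{i-1}([Y/\Gm],\Ocal)\xrightarrow{\ \T\ }\CHW^i([Y/\Gm],\Ucal),
\end{equation}
compatible with pull-back along $Y\to\spec k$.

\subsection{The Chow-Witt ring of \texorpdfstring{$\B\Gm$}{BGm}}
Let $R=\CHW^*(\B\Gm,\bullet)$, with homogeneous pieces $R^{i,\eps}$. Let $\HH\in R^{0,1}$ be the section of $\KMW_0(\Ucal)$ that equals $h$ in every local trivialization of $\Ucal$. It is well defined because $\kc uh=h$ for every unit $u$.

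\begin{thm}[{\cite[Theorem 11.7]{FasProj}, \cite[Theorem 1.1]{Wendt}}]\label{thm:BGm}
We have $H^0(\B\Gm,\KMW_j)=\KMW_j(k)$. For $(i,\eps)\neq(0,0)$, the group $H^i(\B\Gm,\KMW_j,\Ucal^\eps)$ is $\KM_{j-i}(k)$ if $i+\eps$ is even, and $2\KM_{j-i}(k)$ if $i+\eps$ is odd. Moreover
\[R=\GW(k)[\T,\HH]/(I\T,\ I\HH,\ \HH^2-2h).\]
\end{thm}

\subsubsection{}\label{sub:R}
We use the theorem through the following consequences.
\begin{enumerate}
\item[(a)] The group $H^i(\B\Gm,\KMW_{i-1},\Ucal^\eps)$ is $\W(k)$ for $(i,\eps)=(0,0)$, and is zero otherwise.
\item[(b)] We have $R^{0,0}=\GW(k)$. Every other $R^{i,\eps}$ is infinite cyclic, generated by $\T^i$ or by $\HH\T^i$ according to whether $i+\eps$ is even or odd. On these pieces $\GW(k)$ acts through the rank, and $\rho$ is injective, since $\rho(\T^i)=\tau^i$ and $\rho(\HH\T^i)=2\tau^i$ in $\CH^*(\B\Gm)=\ZZ[\tau]$.
\end{enumerate}

\section{Geometric preliminaries}\label{sec:geom}

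\subsection{Moduli of elliptic curves and \texorpdfstring{$\B\mu_{2n}$}{Bmu2n}}

\subsubsection{}
Let $\Aff(w_1,\dots,w_m)$ be the representation of $\Gm$ of weights $-w_1,\dots,-w_m$. Thus $\Aff(w_1,\dots,w_m)_N$ is the total space of $\Ucal^{w_1}\oplus\dots\oplus\Ucal^{w_m}$. Let $t$ be the coordinate on $\Aff(2n)$, let $a,b$ be the coordinates on $\Aff(4,6)$, and put $\Delta=4a^3+27b^2$. Then $\B\mu_{2n}=[(\Aff(2n)\smallsetminus0)/\Gm]$, and Weierstrass equations give
\[\Mbar=[(\Aff(4,6)\smallsetminus0)/\Gm],\qquad\Mcal=[(\Aff(4,6)\smallsetminus\{\Delta=0\})/\Gm],\]
with $\Ucal$ corresponding to the Hodge bundle. The Chow rings of these two stacks are $\ZZ[\tau]/(24\tau^2)$ and $\ZZ[\tau]/(12\tau)$ \cite[Section 5.4]{EG}. For all three stacks, $\Ocal$ and $\Ucal$ represent the two elements of $\mathrm{Pic}/2$.

The cuspidal curve $\{\Delta=0\}$ is the image of the finite equivariant map
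\[\gamma\colon\Aff(2)\ra\Aff(4,6),\qquad t\longmapsto-\tfrac{27}{4}\,(t^2,t^3).\]
Away from the origin, $\gamma$ is an isomorphism onto its image, with inverse $t=b/a$. It therefore induces a closed immersion $\iota\colon\B\mu_2\to\Mbar$, whose image is the divisor of nodal curves.

\subsection{A common description}

\subsubsection{}\label{sub:setup}
Each of our stacks has the form
\[\X=[X/\Gm],\qquad X=E\smallsetminus\nu(F),\]
where $\nu\colon F\to E$ is a finite equivariant map of representations, of codimension $r=\dim E-\dim F$:
\[
\begin{array}{ccccc@{\qquad}c}
\toprule
\X&E&F&\nu&r&c\\
\midrule
\B\mu_{2n}&\Aff(2n)&0&0&1&-n\HH\T\\
\Mcal&\Aff(4,6)&\Aff(2)&\gamma&1&-6\HH\T\\
\Mbar&\Aff(4,6)&0&0&2&24\T^2\\
\bottomrule
\end{array}
\]
The induced map $\nu\colon F_N\to E_N$ has two properties.
\begin{enumerate}
\item[(i)] It is injective and induces isomorphisms on residue fields. Indeed, it is an immersion both on the zero section and on its complement, and the two images are disjoint.
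\item[(ii)] The line bundle $\omega_\nu$ is an even power of $\Ucal$, because all weights are even. We cancel it from all twists.
\end{enumerate}

\subsubsection{}
The last column of the table is the class $c=\nu_*(1)\in\CHW^r([E/\Gm],\Ocal)=R^{r,0}$. To check this, note that $\rho(c)$ is the class of the subvariety $\nu(F_N)$. In the three cases this class is
\[c_1(\Ucal^{2n})=-2n\tau,\qquad c_1(\Ucal^{12})=-12\tau,\qquad c_2(\Ucal^4\oplus\Ucal^6)=24\tau^2,\]
and it determines $c$ by \ref{sub:R}(b).

\section{The Chow-Witt rings of \texorpdfstring{$\B\mu_{2n}$, $\Mcal$ and $\Mbar$}{the three stacks}}\label{sec:rings}

Let $\X$ be any of the three stacks of \ref{sub:setup}. We write $A=\CHW^*(\X,\bullet)$, with homogeneous pieces $A^{i,\eps}$.

\subsection{The Chow-Witt groups}
We use one localization sequence twice, first for the stack $\X$ and then for the variety $X$.

\begin{lemma}\label{lem:loc}\leavevmode
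\begin{enumerate}
\item There is an exact sequence of $\GW(k)$-modules
\[0\ra R/(c)\ra A\xrightarrow{\ \partial\ }\W(k),\]
in which the first map is induced by pull-back, and $\partial$ vanishes on all pieces other than $A^{r-1,0}$.
\item The cokernel of $H^{r-1}(\spec k,\KMW_r)\to H^{r-1}(X,\KMW_r)$ is isomorphic to $\GW(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{sub:push} and \ref{sub:setup}(i), the map $\nu_*$ identifies the Rost-Schmid complex of $F_N$, shifted by $r$, with the subcomplex of chains on $E_N$ that are supported on $\nu(F_N)$. The quotient is the Rost-Schmid complex of $X_N$. Since $E_N$ and $F_N$ are vector bundles over $\PP^N$, the resulting long exact sequence reads
\[H^{i-r}(\PP^N,\KMW_{j-r})\xrightarrow{\nu_*}H^i(\PP^N,\KMW_j)\to H^i(X_N,\KMW_j)\xrightarrow{\partial}H^{i-r+1}(\PP^N,\KMW_{j-r})\to H^{i+1}(\PP^N,\KMW_j).\]
By \ref{sub:setup}(ii), all the terms carry the same twist $\Ucal^\eps$, which we have omitted.

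For (1), take $i=j$ and $N$ large. The first map is multiplication by $c$, by the projection formula. By \ref{sub:R}(a), the fourth term is $\W(k)$ if $(i,\eps)=(r-1,0)$, and is zero otherwise.

For (2), take $(i,j)=(r-1,r)$ and $N=0$. The fourth term is then $\GW(k)$ and the fifth is zero.
\end{proof}

\subsubsection{}
Let $f$ be a nowhere vanishing section of an even power of $\Ucal$. In a local trivialization of $\Ucal$ it becomes a unit, well defined up to squares. It thus determines a global section $\kc f$ of $\KMW_0$, and $\kc f^2=1$.

\begin{defin}\label{def:theta}
Let $\theta\in A^{r-1,0}$ be the class
\[\U=\kc t-1\ \text{ on }\B\mu_{2n},\qquad\D=\kc\Delta-1\ \text{ on }\Mcal,\qquad\V=\iota_*\U=\iota_*\big(\kc{b/a}-1\big)\ \text{ on }\Mbar.\]
\end{defin}

These are the generators chosen in \cite{DLM}. (The class $\V$ depends on the identification of twists only through a unit of $\GW(k)$, which does not affect the relations.)

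\begin{lemma}\label{lem:theta}
We have $h\theta=0$, $\HH\theta=0$ and $\rho(\theta)=0$. Moreover $\partial\theta$ is a unit of $\W(k)$.
\end{lemma}

\begin{proof}
Suppose first that $r=1$, so that $\theta=\kc f-1$ with $f=t$ or $f=\Delta$. Locally we have $\theta=\eta[f]$ and $\HH=h$. This gives the three equalities, because $h\eta=0$. At the generic point of the divisor $\nu(F_N)$ the equation $f$ is a uniformizer, so the residue of $\eta[f]$ is $\eta$ times a form of rank one. Hence the square of $\partial\theta\in\W(k)$ becomes $1$ in $\W(k(F_N))$. As $k(F_N)/k$ is purely transcendental, $\W(k)$ injects into this ring, and $\partial\theta$ is a unit.

For $\V=\iota_*\U$, the three equalities follow from those for $\U$, by the projection formula and the compatibility of $\rho$ with $\iota_*$. The map $\gamma\colon\Aff(2)_N\to\Aff(4,6)_N$ is the identity on the zero sections and restricts to $\iota$ on their complements. So $\gamma_*$ maps the localization sequence of $\B\mu_2$ to that of $\Mbar$, and is an isomorphism on the terms supported on the zero section. Since $\partial\U$ generates $\W(k)$, so does $\partial\V$.
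\end{proof}

\begin{prop}\label{prop:additive}
We have $A=R/(c)\oplus\W(k)\cdot\theta$, and the second summand is free over $\W(k)$.
\end{prop}

\begin{proof}
As $h\theta=0$, the map $w\mapsto w\theta$ is well defined on $\W(k)$. Its composite with $\partial$ is bijective by Lemma \ref{lem:theta}. Now apply Lemma \ref{lem:loc}(1).
\end{proof}

\subsubsection{}\label{sub:table}
By \ref{sub:R}(b) and the identity $\HH^2\T=4\T$, the groups $A^{i,\eps}$ are as follows. Those of $\Mcal$ are those of $\B\mu_{12}$, with $\D$ in place of $\U$.
\[
\begin{array}{cc@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\toprule
\X&\text{Twist}&i=0&i=1&i\geq2\text{ even}&i\geq3\text{ odd}\\
\midrule
\B\mu_{2n}&\Ocal&\GW(k)\oplus\W(k)\cdot\U&\ZZ/n\cdot\HH\T&\ZZ/4n\cdot\T^i&\ZZ/n\cdot\HH\T^i\\
&\Ucal&\ZZ\cdot\HH&\ZZ/4n\cdot\T&\ZZ/n\cdot\HH\T^i&\ZZ/4n\cdot\T^i\\
\midrule
\Mbar&\Ocal&\GW(k)&\ZZ\cdot\HH\T\oplus\W(k)\cdot\V&\ZZ/24\cdot\T^i&\ZZ/24\cdot\HH\T^i\\
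&\Ucal&\ZZ\cdot\HH&\ZZ\cdot\T&\ZZ/24\cdot\HH\T^i&\ZZ/24\cdot\T^i\\
\bottomrule
\end{array}
\]

\subsection{Multiplicative structures}
Here is the main step.

\begin{prop}\label{prop:key}
The product $\theta\T\in A^{r,1}$ is not zero.
\end{prop}

\begin{proof}
Since $c$ has degree $(r,0)$ and $R^{0,1}=\ZZ\cdot\HH$, Proposition \ref{prop:additive} gives
\[A^{r-1,0}=R^{r-1,0}\oplus\W(k)\cdot\theta,\qquad A^{r,1}=R^{r,1}/(\ZZ\cdot\HH c).\]
Let $K_R\subset K_A$ be the kernels of $\T\colon R^{r-1,0}\to R^{r,1}$ and of $\T\colon A^{r-1,0}\to A^{r,1}$. The Gysin sequences \eqref{eq:gysin} of $\spec k$ and of $X$ give a commutative square with surjective horizontal arrows
\[
\begin{tikzcd}
H^{r-1}(\spec k,\KMW_r)\arrow[r,two heads]\arrow[d]&K_R\arrow[d,hook]\\
H^{r-1}(X,\KMW_r)\arrow[r,two heads]&K_A.
\end{tikzcd}
\]
By Lemma \ref{lem:loc}(2), it follows that $K_A/K_R$ is a cyclic $\GW(k)$-module.

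Suppose that $\theta\T=0$. Then
\[K_A=\{x\in R^{r-1,0}\ :\ x\T\in\ZZ\cdot\HH c\}\oplus\W(k)\cdot\theta.\]
By \ref{sub:R}(b), the map $\T\colon R^{r-1,0}\to R^{r,1}$ is onto and $\ZZ\cdot\HH c$ is infinite cyclic. Therefore
\[K_A/K_R\simeq\ZZ\cdot\HH c\oplus\W(k)\simeq\ZZ\oplus\W(k).\]
This module surjects onto $\ZZ/2\oplus\ZZ/2$, with $\GW(k)$ acting through the rank. So it is not cyclic, a contradiction.
\end{proof}

We can now prove both theorems of the introduction.

\begin{thm}\label{thm:main}
With $R=\GW(k)[\T,\HH]/(I\T,I\HH,\HH^2-2h)$, the classes of Definition \ref{def:theta} give isomorphisms of graded $\GW(k)$-algebras
\begin{align*}
\CHW^*(\B\mu_{2n},\bullet)&\simeq R[\U]/(n\T\HH,\ h\U,\ \HH\U,\ \U^2+2\U,\ 2n\T-\U\T),\\
\CHW^*(\Mcal,\bullet)&\simeq R[\D]/(6\T\HH,\ h\D,\ \HH\D,\ \D^2+2\D,\ 12\T-\D\T),\\
\CHW^*(\Mbar,\bullet)&\simeq R[\V]/(24\T^2,\ h\V,\ \HH\V,\ \V^2,\ 12\HH\T^2-\V\T).
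\end{align*}
\end{thm}

\begin{proof}
By Proposition \ref{prop:additive}, the algebra $A$ is generated by $\T$, $\HH$ and $\theta$. These classes commute, since $\kc{-1}$ acts trivially on $\T$ and $\HH$. We check the five relations in each line. The first is $c=0$, and the next two are in Lemma \ref{lem:theta}.

For $r=1$, the fourth relation is $(\theta+1)^2=\kc f^2=1$. For $\Mbar$, the map $\rho\colon A^{2,0}=\ZZ/24\cdot\T^2\to\CH^2(\Mbar)=\ZZ/24\cdot\tau^2$ is bijective and $\rho(\V)=0$, so $\V^2=0$.

For the fifth, note that $2\T=h\T$, whence $2\theta\T=h\theta\T=0$. By Proposition \ref{prop:key}, the class $\theta\T$ has order exactly two. By \ref{sub:table}, the group $A^{r,1}$ is respectively
\[\ZZ/4n\cdot\T,\qquad\ZZ/24\cdot\T,\qquad\ZZ/24\cdot\HH\T^2.\]
Its only element of order two is respectively $2n\T$, $12\T$, $12\HH\T^2$.

We thus have a homomorphism $P\to A$, where $P$ is the algebra on the right-hand side. In $P$ the products $\HH\theta$, $\T\theta$ and $\theta^2$ lie in $R+\GW(k)\cdot\theta$, and $c=h\theta=0$. So the natural map $R/(c)\oplus\W(k)\cdot\theta\to P$ is surjective. Its composite with $P\to A$ is bijective by Proposition \ref{prop:additive}. Hence $P\to A$ is an isomorphism.
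\end{proof}

\begin{rmk}
The proof extends to every weighted projective stack $[(\Aff(w_1,\dots,w_r)\smallsetminus0)/\Gm]$ with $r\geq2$ and all $w_i$ even and positive. Take $F=0$, so that $c=\prod_i(-\frac{w_i}{2}\HH\T)$, and let $\theta$ be the push-forward of $\U$ from the first coordinate axis. Lemmas \ref{lem:loc} and \ref{lem:theta} and Propositions \ref{prop:additive} and \ref{prop:key} hold with the same proofs. The second axis gives another such class $\theta'$. For a suitable unit $u\in\W(k)$, the class $\theta-u\theta'$ lies in $R^{r-1,0}$ and is killed by $\rho$, so it is zero. As $\theta$ and $\theta'$ have disjoint supports, $\theta^2=0$. The Chow-Witt ring is therefore $R[\theta]/(c,\ h\theta,\ \HH\theta,\ \theta^2,\ \theta\T-\frac12\HH c)$, where $\frac12\HH c$ is taken in $R^{r,1}\simeq\ZZ$.
\end{rmk}

\end{document}
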